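\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[An asymptotic formula for high pseudomoments]{An asymptotic formula for high pseudomoments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The high pseudomoments $\M_k(N)$ of the Riemann zeta function are known up to a factor $\exp(O(k^2))$ for $k\leq C\log N/\log\log N$. We prove an asymptotic formula with relative error $o(1)$, valid for real $k\to\infty$ with $k=o((\log N/\log\log N)^2)$. It shows that the formula of Conrey and Gamburd breaks down when $k^3\log k$ reaches the order of $\log N$. We also determine $\M_k(N)^{1/(2k)}$ asymptotically when $k$ and $N$ tend to infinity in an arbitrary manner, which solves a problem of Brevig and Heap.
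\end{abstract}

\maketitle

\section{Introduction}
According to the conjecture of Keating and Snaith \cite{KS}, the mean of $|\zeta(1/2+it)|^{2k}$ over $[0,T]$ is asymptotic to $a(k)g(k)(\log T)^{k^2}$ for fixed $k>0$. The factor $g(k)$ comes from random matrices, and
\[a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j=0}^\infty\frac{d_k(p^j)^2}{p^j},\]
where $d_k(n)$ are the coefficients of $\zeta(s)^k$. How fast $k$ may grow in such a formula is closely tied to the maximal size of the zeta function \cite{FGH}. We study this question of uniformity for the \emph{pseudomoments}
\[\M_k(N)=\lim_{T\to\infty}\frac1T\int_0^T\Big|\sum_{n\leq N}n^{-1/2-it}\Big|^{2k}\,dt.\]

For fixed integers $k\geq1$, Conrey and Gamburd \cite{CG} proved that
\begin{equation}\label{eq:CG}
\M_k(N)\sim a(k)\gamma(k)(\log N)^{k^2},
\end{equation}
where $\gamma(k)$ is the volume of the set of non-negative $k\times k$ matrices with all row and column sums at most $1$. The order of magnitude is $(\log N)^{k^2}$ for every fixed real $k>0$, by work of Bondarenko, Heap and Seip \cite{BHS} and Gerspach \cite{Ge}. Brevig and Heap \cite[Thm.~1]{BH} allowed $k$ to grow, and considered the estimate
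\begin{equation}\label{eq:BH}
\M_k(N)=(\log N)^{k^2}\exp\big(-k^2\log k-k^2\log\log k+O(k^2)\big).
\end{equation}
They obtained the upper bound for $k\leq C\log N/\log\log N$ and the lower bound for $k\leq c\sqrt{\log\log N}$. Aymone, Heap and Zhao \cite[Thm.~2]{AHZ} extended the lower bound to the former range. Harper \cite{Ha} has estimates of the same quality for the sum $\sum_{n\leq N}n^{-it}$.

Our aim is to replace \eqref{eq:BH} by an asymptotic formula, and to do so in a longer range. Let $z(n)$ be completely multiplicative, with the $z(p)$ independent and uniformly distributed on the unit circle. By the Bohr correspondence (see \cite{Ba}),
\[\M_k(N)=\E|S|^{2k},\qquad S=\sum_{n\leq N}\frac{z(n)}{\sqrt n}.\]
For $s>0$ put
\[Z(s)=\sum_{n=1}^\infty\frac{d_k(n)^2}{n^{1+2s}},\]
and let $\sigma=\sigma(k,N)$ be the unique minimum point of the strictly log-convex function $N^{2ks}Z(s)$. Let $\PP_\sigma$ be the product measure under which $z(p)$ has density proportional to $|1-z(p)p^{-1/2-\sigma}|^{-2k}$. Our formula involves the means and covariances under $\PP_\sigma$ of
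\[R_j=\mre\sum_{n=2}^\infty\frac{\Lambda(n)(\log n)^{j-1}z(n)}{n^{1/2+\sigma}},\qquad j\geq1.\]
By independence, these are sums over primes of integrals in one variable. Set
\[\phi_j=\E_\sigma R_j,\qquad \lambda=\sigma\sqrt{\phi_2},\qquad \kappa_j=\frac{\phi_j}{\phi_2^{j/2}},\qquad V_{ij}=\frac{2k\Cov_\sigma(R_i,R_j)}{\phi_2^{(i+j)/2}},\]
and
\[\Theta=\frac{\kappa_4+V_{22}}4-\frac{\kappa_3^2}6-\frac1{\lambda^2}-\frac{(\kappa_3+V_{12}-2/\lambda)^2}{4(1+V_{11})}.\]

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, uniformly for real $k$ with $k_0\leq k\leq\exp((\log N)^{3/4})$,
\[\M_k(N)=\frac{N^{2k\sigma}Z(\sigma)}{(2\pi\lambda^2)^k}\,\frac{\lambda\,e^{k\Theta}}{\sqrt{1+V_{11}}}\,\exp\bigg(O\Big(\frac1k+\frac{k(\log k)^2}{(\log N)^2}\Big)\bigg).\]
Moreover, $1\leq\lambda\leq k^4$, $0\leq V_{11}\ll1$ and $\Theta\ll1/k+\log k/\log N$.
\end{theorem}

The last factor tends to $1$ when $k\to\infty$ and $k=o((\log N/\log\log N)^2)$. We give two more explicit consequences. The first identifies the term $O(k^2)$ in \eqref{eq:BH} and describes the transition at $k\asymp\log N/\log\log N$.

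\begin{corollary}\label{cor:transition}
Define $b>0$ by $be^b=2k\log k/\log N$. In the range of Theorem~\ref{thm:main},
\[\log\M_k(N)=k^2\bigg(e^{-b}+\int_b^\infty e^{-x}\,\frac{dx}x+O\Big(\frac1{\log k}\Big)\bigg).\]
\end{corollary}

For smaller $k$, every factor in Theorem~\ref{thm:main} can be evaluated. Let
\[\gamma^*(k)=\frac{\sqrt k}{2\sqrt2\,e^{5/3}}\Big(\frac ek\Big)^{k^2}\Big(\frac2{\pi k}\Big)^k.\]

\begin{corollary}\label{cor:small}
Uniformly for real $k$ with $k_0\leq k\leq\sqrt{\log N}$,
\[\frac{\M_k(N)}{(\log N)^{k^2}}=a(k)\gamma^*(k)\exp\bigg(\frac{2k^3\log k}{\log N}+O\Big(\frac{k^3}{\log N}+\frac1k\Big)\bigg).\]
In particular, $\gamma(k)=\gamma^*(k)(1+O(1/k))$ for integers $k$. For integers $k\to\infty$ with $k\leq\sqrt{\log N}$, the formula \eqref{eq:CG} holds if and only if $k^3\log k=o(\log N)$.
\end{corollary}

The formula for $\gamma(k)$ is the counterpart of that of Canfield and McKay \cite{CM} for the Birkhoff polytope. The absence of such a formula was noted in \cite[Sec.~4]{BH}.

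We next remove the upper bound on $k$. As $k\to\infty$, the norm $\M_k(N)^{1/(2k)}$ increases to $\sum_{n\leq N}n^{-1/2}\sim2\sqrt N$. Brevig and Heap asked how large $k$ must be for it to be $\gg\sqrt N$, and showed that any fixed positive power of $N$ suffices. Let $\rho$ be Dickman's function, so that $\rho(u)=1$ for $0\leq u\leq1$.

\begin{theorem}\label{thm:norm}
Let $k\geq k_0$, $N\geq3$ and $u=\log N/\log k$. If $u\geq(\log N)^{1/4}$, then
\[\M_k(N)^{1/(2k)}=\frac{N^\sigma Z(\sigma)^{1/(2k)}}{\sigma\sqrt{2\pi\phi_2}}\bigg(1+O\Big(\frac{\log k}k+\frac1u\Big)\bigg).\]
If $u\leq(\log N)^{1/4}$, then
\[\M_k(N)^{1/(2k)}=2\rho(u)\sqrt N\,\big(1+O((\log N)^{-1/10})\big).\]
\end{theorem}

Since the norm increases with $k$ and $\rho(u)\to0$ as $u\to\infty$, it follows that $\M_k(N)^{1/(2k)}\gg\sqrt N$ if and only if $\log k\gg\log N$.

\begin{remark}
For $k\gg(\log N/\log\log N)^2$ we obtain an asymptotic formula for the norm, but not for its $2k$th power. For fixed $k$ the error $O(1/k)$ remains, so Theorem~\ref{thm:main} makes no assertion about the convergence of $\M_k(N)/(\log N)^{k^2}$.
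\end{remark}

The proof of Theorem~\ref{thm:main} applies the saddle point method of Hildebrand and Tenenbaum \cite{HT} to a random Euler product. Harper \cite[Sec.~1]{Ha} pointed out that in high moments the Perron integral is dominated by a short interval with a random location. As in his work, we use two-point moments of the Euler product to exploit this. We move the interval to the origin by an exact change of measure, a device known from the work of Siegmund and Yakir \cite{SY} on maxima of random fields. Since the integral is then raised to the power $2k$, its fluctuations and the second order terms of its expansion enter the main term. They produce the factor $e^{k\Theta}/\sqrt{1+V_{11}}$.

\subsection*{Organization} Section~\ref{sec:prelim} studies the measure $\PP_\sigma$ and the saddle point. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, its corollaries in Section~\ref{sec:cor}, and Theorem~\ref{thm:norm} in Section~\ref{sec:norm}.

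\section{Preliminary estimates}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:cor} we assume the hypotheses of Theorem~\ref{thm:main} and write
\[L=\log N,\qquad v=\min\Big(k,\frac L{\log k}\Big),\qquad \ell=\frac Lv=\max\Big(\frac Lk,\log k\Big).\]
The error term in Theorem~\ref{thm:main} is then of order $k/v^2$. Note that $v\geq\min(k,L^{1/4})$ and $\ell\geq\frac12\log L$. In particular, $v$ and $L$ are large when $k_0$ is. The letters $c$ and $C$ denote positive absolute constants which may change from line to line, and $k_0$ is chosen last. Implied constants may depend on an index $j$, of which only boundedly many values are used.

Almost surely, the functions
\[X(s)=-\sum_p\log\big(1-z(p)p^{-1/2-s}\big),\qquad F(s)=e^{X(s)}\]
are analytic for $\mre s>0$. We have $F(s)=\sum_nz(n)n^{-1/2-s}$ in mean square, $\E|F(\sigma)|^{2k}=Z(\sigma)$, and $\PP_\sigma$ has density $|F(\sigma)|^{2k}/Z(\sigma)$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\sigma}$ for the $L^q$ norms with respect to the uniform measure and to $\PP_\sigma$. Under the uniform measure, the law of $F$ is invariant under vertical translations. Put
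\[z(p)=e^{i\theta_p}\ \ (|\theta_p|\leq\pi),\qquad r_p=p^{-1/2-\sigma},\qquad w_p=\min(r_p,kr_p^2).\]

\begin{lemma}\label{lem:oneprime}
Let $k\geq1$ and $0<r\leq2^{-1/2}$. If $\theta\in[-\pi,\pi]$ has density proportional to $|1-re^{i\theta}|^{-2k}$, then
\begin{enumerate}
\item[(a)] $0\leq\E e^{im\theta}\leq\min(1,kr)^m$ for $m\geq1$, and $\E e^{i\theta}\gg\min(1,kr)$;
\item[(b)] $\E\exp(c(1+kr)\theta^2)\leq2$;
\item[(c)] $\E e^{i\theta}=kr(1+O(k^2r^2))$ if $kr\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $d_n=\binom{n+k-1}n$ we have
\[\E e^{im\theta}=\sum_{n\geq0}d_nd_{n+m}r^{2n+m}\Big/\sum_{n\geq0}d_n^2r^{2n}.\]
The upper bound in (a) follows from $d_{n+1}\leq kd_n$. Since $d_n^2\leq\binom{n+k^2-1}n$,
\begin{equation}\label{eq:local}
1+k^2r^2\leq\sum_{n\geq0}d_n^2r^{2n}\leq(1-r^2)^{-k^2}.
\end{equation}
This gives (c), because the numerator is at least $kr$ when $m=1$.

The logarithm of the density has derivative $2kr/|1-re^{i\theta}|^2\geq kr/2$ with respect to $\cos\theta$. The density is therefore $e^{(kr/2)\cos\theta}$ times a decreasing function of $|\theta|$. By Chebyshev's association inequality, it is enough to prove (b) and the lower bound in (a) for the density proportional to $e^{(kr/2)\cos\theta}$. In that case they follow from $2\theta^2/\pi^2\leq1-\cos\theta\leq\theta^2/2$, and from pairing $\theta$ with $\theta+\pi$ when $kr$ is bounded.
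\end{proof}

Call a random variable \emph{$b$-subgaussian} if its real and imaginary parts $Y$ satisfy $\E e^{\beta Y}\leq e^{b\beta^2}$ for all real $\beta$. We use three standard facts \cite[Sec.~2.5--2.6]{Ve}. If $\E\exp(|Y|^2/b)\leq2$, then $Y-\E Y$ is $O(b)$-subgaussian. A $b$-subgaussian variable has $L^q$ norm $O(\sqrt{bq})$ for all $q\geq1$. These moment bounds imply the tail bound $2\exp(-ct^2/b)$.

\begin{lemma}\label{lem:subg}
Suppose that $|h_p'(\theta)|\leq b_pr_p$ for all $p$ and $\theta$, and that $\sum_pw_pb_p^2<\infty$. Under $\PP_\sigma$, the sum $\sum_p(h_p(\theta_p)-\E_\sigma h_p(\theta_p))$ is $O(k^{-1}\sum_pw_pb_p^2)$-subgaussian.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:oneprime}(b), the inequality $r_p^2/(1+kr_p)\leq w_p/k$, and independence.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $x$ be large, let $I\subset[x,\infty)$ be an interval of length $|I|\geq1$, and let $|t|\leq\exp(x^{4/3})$. Then
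\[\sum_{\log p\in I}\frac{\log p}p\big(1-\cos(t\log p)\big)\gg|I|\min(1,t^2|I|^2).\]
\end{lemma}

\begin{proof}
The Vinogradov--Korobov zero-free region gives
\[\sum_{n\leq y}\frac{\Lambda(n)}{n^{1/2+it}}=\frac{y^{1/2-it}}{1/2-it}+o(\sqrt y),\]
uniformly for $|t|\leq\exp((\log y)^{4/3})$; see \cite[Lem.~6]{HT}. By partial summation, our sum is $\int_I(1-\cos ty)\,dy+o(|I|)$. This suffices if $|t||I|\geq1$. If $|t||I|<1$, then $|e^{ity}-e^{ity'}|\gg|t||I|$ for $y$ in the first third and $y'$ in the last third of $I$. Hence $1-\cos ty\gg t^2|I|^2$ throughout one of these thirds, and we apply the prime number theorem there.
\end{proof}

We can now estimate the parameters of the saddle point. Define
\[\Sigma_j=\sum_pw_p(\log p)^j,\qquad D(t)=\sum_pw_p\big(1-\cos(t\log p)\big),\]
and let $M=\exp((\log L)^{5/4})$.

\begin{lemma}\label{lem:saddle}
We have $\phi_1=L$, and the following estimates hold.
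\begin{enumerate}
\item[(a)] $\phi_j\asymp\Sigma_j\asymp v\ell^j$ for $j\geq1$.
\item[(b)] $1/\ell\ll\sigma<1/2$ and $v^{1/2}\ll\lambda\ll v^{7/2}$. If $k\leq\sqrt L$, then $\sigma\asymp k/L$.
\item[(c)] There is $c_1>0$ such that $D(t)\gg v\ell^2t^2$ for $|t|\leq c_1/\ell$, and
\[D(t)\gg\sqrt v\,\log\big(2+\min(\ell|t|,L)\big)\qquad\text{for } c_1/\ell\leq|t|\leq2M^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the Euler factors gives $-Z'(\sigma)/Z(\sigma)=2k\phi_1$, so $\phi_1=L$. By Lemma~\ref{lem:oneprime}(a),
\[\phi_j=\sum_p(\log p)^j\sum_{m\geq1}m^{j-1}r_p^m\,\E_\sigma z(p)^m\asymp\Sigma_j.\]
Put $\alpha=1/2-\sigma$. If $\alpha\leq2/\log k$, then $w_p\leq\min(p^{-1+2/\log k},kp^{-2+4/\log k})$. Splitting at $p=k$ would give $L\ll\Sigma_1\ll\log k$, which is impossible as $v$ is large. Thus $\alpha>2/\log k$.

Write $w_p=\omega(\log p)/p$, where $\omega(x)=\min(e^{\alpha x},ke^{-2\sigma x})$. This function attains its maximum $H=e^{\alpha x_0}\leq k$ at $x_0=\log k/(1/2+\sigma)$. Set
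\[\delta=\min(\alpha,2\sigma),\qquad\ell'=x_0+1/\delta\asymp\log k+1/\sigma.\]
Let $I=[x_0-1/\delta,x_0]$ if $\delta=\alpha$, and $I=[x_0+1/\delta,x_0+2/\delta]$ otherwise. We have $\omega(x)\leq He^{-\delta|x-x_0|}$ for all $x$, while $\omega(x)\asymp H$ and $x\asymp\ell'$ on $I$. The prime number theorem therefore gives
\[\Sigma_j\asymp(H/\delta)(\ell')^{j-1},\qquad\text{and in particular}\qquad H/\delta\asymp L.\]

We claim that $\ell'\asymp\ell$. Since $H\leq k$, we have $L/k\ll1/\delta$, so $\ell\ll\ell'$. If $\sigma\log k\geq1$, then $\ell'\ll\log k\leq\ell$. Otherwise $H\asymp k$, so $1/\delta\asymp L/k$ and again $\ell'\ll\ell$. This proves (a) and $\sigma\gg1/\ell$. If $k\leq\sqrt L$, then $\ell=L/k\geq k$, so $\ell\asymp1/\sigma$. If $k>\sqrt L$, then $v\geq L^{1/4}$ and $\ell\leq v^3$. In both cases $\sigma\ell\ll v^3$, and (b) follows since $\lambda\asymp\sigma\ell\sqrt v$.

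The first estimate in (c) follows from $D(t)\geq t^2\Sigma_2/2-t^4\Sigma_4/24$. For the second, note that $\delta\ell\ll1+\log H$ and $H\asymp v\delta\ell$, which together imply $\delta\ell\ll\log v$. Lemma~\ref{lem:primes} applies to $I$, because $\ell\gg\log L$, and gives
\begin{equation}\label{eq:Dlow}
D(t)\gg\frac H{\ell\delta}\min\Big(1,\frac{t^2}{\delta^2}\Big)\gg\frac v{(\log v)^2}.
\end{equation}
This suffices if $v\geq L^{1/4}$. Otherwise $v=k<L^{1/4}$, $\ell\geq L^{3/4}$, and $\omega(x)\gg k$ on $[\sqrt L,\ell]$. By Lemma~\ref{lem:primes}, each dyadic interval in $[\max(\sqrt L,1/|t|),\ell]$ contributes $\gg k$ to $D(t)$. There are at least $\log\min(\ell|t|,L^{1/4})-1$ disjoint such intervals. Together with \eqref{eq:Dlow}, this proves (c).
\end{proof}

The function $D$ measures how fast the Euler product decorrelates.

\begin{lemma}\label{lem:twopoint}
For $k\leq m\leq k+1$ and real $t,t'$,
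\[\|F(\sigma+it)F(\sigma+it')\|_m\leq\|F(\sigma)\|_{2m}^2\,e^{-cD(t-t')}.\]
Moreover, $\|F(\sigma)\|_{2m}\leq L^C\|F(\sigma)\|_{2k}$.
\end{lemma}

\begin{proof}
We may take $t'=0$. Let $\E'$ be the expectation for the density proportional to $|F(\sigma)|^{2m}$. Lemmas~\ref{lem:oneprime} and~\ref{lem:subg} apply with $m$ in place of $k$, which changes $w_p$ by a factor at most $2$. Let $R=\log|F(\sigma+it)/F(\sigma)|$. Then
\[\E'R=-\sum_p\sum_{n\geq1}\frac{r_p^n}n\,\E'[z(p)^n]\big(1-\cos(nt\log p)\big)\leq-cD(t).\]
The $p$th term of $R$ has derivative $O(r_p|p^{-it}-1|)$ in $\theta_p$. Hence
\[\E'e^{\beta R}\leq\exp\big(-c\beta D(t)+C\beta^2D(t)/m\big),\qquad\beta>0.\]
This is at most $e^{-cmD(t)}$ when $\beta$ is a small fixed multiple of $m$. By translation invariance, $\E'e^{2mR}=1$. H\"older's inequality now gives $\E'e^{mR}\leq e^{-cmD(t)}$, which is the first claim.

By Lemmas~\ref{lem:oneprime} and~\ref{lem:subg},
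\[\E|F(\sigma)|^{2m}=Z(\sigma)\,\E_\sigma e^{2(m-k)\mre X(\sigma)}\leq Z(\sigma)\exp\Big(C\sum_pw_p\Big).\]
The second claim follows, as $Z(\sigma)\geq1$ and $\sum_pw_p\leq k\log\zeta(1+2\sigma)\ll k\log L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
In this section we set
\[\eps=v^{-1/2},\qquad x_1=v^{1/20},\qquad U=v^{13},\qquad T=U/\sqrt{\phi_2}.\]
The permitted error is $k\eps^4$, and we often use that $1/k\leq\eps^2\leq k\eps^4$. Lemma~\ref{lem:saddle} gives $\kappa_j\ll\eps^{j-2}$ and $1/\lambda\ll\eps$. We first replace $S$ by the short Perron integral
\[S_T=\frac1{2\pi}\int_{-T}^TF(\sigma+it)\frac{N^{\sigma+it}}{\sigma+it}\,dt.\]

\begin{lemma}\label{lem:trunc}
We have $\|S-S_T\|_{2k}\ll v^{-6}N^\sigma Z(\sigma)^{1/(2k)}$.
\end{lemma}

\begin{proof}
Fix a large absolute constant $C_0$. If $k_0$ is large enough, Lemma~\ref{lem:saddle}(c) gives $e^{-cD(t)}\ll(1+\ell|t|)^{-2}+L^{-2C_0}$ for $|t|\leq2M^2$. Let $h\geq0$ be supported on $[-M^2,M^2]$ and let $k\leq m\leq k+1$. Expanding the square, and using Minkowski's inequality in $L^m$ and Lemma~\ref{lem:twopoint}, we get
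\begin{equation}\label{eq:mink}
\Big\|\int|F(\sigma+it)|h(t)\,dt\Big\|_{2m}^2\ll\|F(\sigma)\|_{2m}^2\bigg(\frac1\ell\int h^2+L^{-2C_0}\Big(\int h\Big)^2\bigg).
\end{equation}
Take $m=k$, and let $h(t)=1/|t|$ for $T<|t|\leq M^2$ and $h(t)=0$ elsewhere. Since $\ell T\asymp v^{25/2}$, $\int h\ll L$ and $v\leq L$, the norm $\|S_{M^2}-S_T\|_{2k}$ is acceptable.

By the truncated Perron formula \cite[Ch.~17]{Da}, the coefficient of $z(n)$ in $S-S_{M^2}$ is
\[\ll\frac{(N/n)^\sigma}{\sqrt n}\min\Big(1,\frac1{M^2|\log(N/n)|}\Big).\]
Now let $h(t)=M^{-1}\max(1-|t|/M,0)$. The integral $\int h(t)e^{itx}\,dt$ is non-negative, and is $\gg1$ for $|x|\leq1/M$. Up to a constant factor, the coefficients of $S-S_{M^2}$ are therefore majorized by those of
\[N^\sigma\Big(\int F(\sigma+it)N^{it}h(t)\,dt+\frac{F(\sigma)}M\Big).\]
For the integer $m=\lceil k\rceil$, majorizing coefficients increases the $L^{2m}$ norm. So \eqref{eq:mink} and Lemma~\ref{lem:twopoint} give
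\[\|S-S_{M^2}\|_{2k}\leq\|S-S_{M^2}\|_{2m}\ll N^\sigma\|F(\sigma)\|_{2k}\,L^C\big(M^{-1/2}+L^{-C_0}\big).\]
This is acceptable if $C_0\geq C+7$.
\end{proof}

We now change measure. Put $G(x)=F(\sigma+ix/\sqrt{\phi_2})$, and multiply $|S_T|^{2k}$ by
\[1=\int_{-U}^U\frac{|G(\tau)|^{2k}}{\int_{-U}^U|G(x)|^{2k}\,dx}\,d\tau.\]
Take the expectation inside the $\tau$-integral, and use that $G(\cdot+\tau)$ has the same law as $G$. The factor $|G(\tau)|^{2k}$ becomes $|F(\sigma)|^{2k}$, and we obtain the identity
\begin{equation}\label{eq:identity}
\E|S_T|^{2k}=\frac{N^{2k\sigma}Z(\sigma)}{(2\pi\lambda^2)^k}\,\E_\sigma\mathcal H,\qquad\mathcal H=\int_{-U}^U\frac{|\mathcal I(\tau)|^{2k}}{\mathcal J(\tau)}\,d\tau.
\end{equation}
Here
\[\mathcal I(\tau)=\frac\lambda{\sqrt{2\pi}}\int_{|x+\tau|\leq U}\frac{e^{Y(x)}\,dx}{\lambda+i(x+\tau)},\qquad\mathcal J(\tau)=\int_{|x+\tau|\leq U}|e^{Y(x)}|^{2k}\,dx,\]
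and
\[Y(x)=X\big(\sigma+ix/\sqrt{\phi_2}\big)-X(\sigma)+ixL/\sqrt{\phi_2}.\]

Write $Y=\psi+\xi$, where $\psi=\E_\sigma Y$. Since $\phi_1=L$, we have $\psi(0)=\psi'(0)=0$. For $j\geq2$ we have $\psi^{(j)}(0)=(-i)^j\kappa_j$, where $\kappa_2=1$. The positivity in Lemma~\ref{lem:oneprime}(a) gives $|\psi^{(j)}(x)|\leq\kappa_j$ for $j\geq2$, and $|\psi'(x)|\leq2\kappa_1\ll\sqrt v$. Put
\[\eta_j=i^j\xi^{(j)}(0),\qquad\eta_1=A+iB\quad(A,B\in\mathbb R),\]
so that $\mre\eta_j=(R_j-\phi_j)/\phi_2^{j/2}$. We control the randomness through
\[\Xi=\max_{1\leq j\leq4}\ \sup_{|x|\leq1/\eps}\eps^{1-j}|\xi^{(j)}(x)|,\qquad\Upsilon=\sup_{x_1\leq|x|\leq2U}|e^{Y(x)}|.\]

\begin{lemma}\label{lem:tails}
We have $V_{ij}\ll\eps^{i+j-2}$, and
\[\PP_\sigma(\Xi>t)\leq2e^{-ckt^2}\quad(t>0),\qquad\PP_\sigma(\Upsilon>U^{-3})\leq\exp(-ckv^{1/10}).\]
\end{lemma}

\begin{proof}
For $j\geq1$, apply Lemma~\ref{lem:subg} with $b_p\ll(\log p/\sqrt{\phi_2})^j$. By Lemma~\ref{lem:saddle}(a), the variable $\xi^{(j)}(x)$ is $O(\eps^{2j-2}/k)$-subgaussian, uniformly in $x$. This gives the bound for $V_{ij}$. On any interval $I$,
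\begin{equation}\label{eq:sobolev}
\sup_I|f|\leq\frac1{|I|}\int_I|f|+\int_I|f'|.
\end{equation}
With Minkowski's inequality, this gives $\|\Xi\|_{q,\sigma}\ll\sqrt{q/k}$ for all $q\geq1$, and hence the first tail bound.

For $x_1\leq|x|\leq2U$, Lemmas~\ref{lem:twopoint} and~\ref{lem:saddle} show that $\|e^{Y(x)}\|_{k,\sigma}\leq\exp(-cv^{1/10})$. Also $\|Y'(x)\|_{k,\sigma}\ll\sqrt v$. By \eqref{eq:sobolev} and the Cauchy--Schwarz inequality,
\[\|\Upsilon\|_{k/2,\sigma}\ll U\sqrt v\exp(-cv^{1/10}).\]
Markov's inequality completes the proof.
\end{proof}

Let $\mathcal G$ be the event that $\Xi\leq1$ and $\Upsilon\leq U^{-3}$. Let $\mathcal H_0$ be the part of $\mathcal H$ with $|\tau|\leq U/2$, and write $\mu=1/(\lambda+i\tau)$, so that $1/U\ll|\mu|\ll\eps$. If $\Upsilon\leq U^{-3}$, then the range $|x|>x_1$ contributes
\begin{equation}\label{eq:far}
O(U^{-2})=O(|\lambda\mu|/U)\ \text{ to }\mathcal I(\tau),\qquad O(U^{1-6k})\ \text{ to }\mathcal J(\tau).
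\end{equation}

\begin{lemma}\label{lem:discard}
We have $\E_\sigma\mathcal H=\E_\sigma[\mathbf 1_{\mathcal G}\mathcal H_0]+O(\lambda e^{-ck})$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\mathcal H\leq(2U)^{2k}$. By Lemma~\ref{lem:tails}, the event that $\Xi>\log v$ or $\Upsilon>U^{-3}$ has probability $O(\exp(-ck(\log v)^2))$, and so contributes $O(e^{-k})$. Outside this event \eqref{eq:far} applies, and Taylor's theorem gives
\begin{equation}\label{eq:crude}
\mre Y(x)=Bx-x^2/2+O(v^{-1/3})\quad(|x|\leq x_1),\qquad|B|\leq\log v.
\end{equation}

Suppose that $U/2<|\tau|\leq U$. The domain of integration contains $[0,1/v]$ or $[-1/v,0]$, where $|e^Y|\geq1/2$. Since $v\leq k$, it follows that $\mathcal J(\tau)^{1/(2k)}\gg1$. By H\"older's inequality on $|x|\leq x_1$,
\[|\mathcal I(\tau)|\ll\frac{\lambda x_1}U\mathcal J(\tau)^{1/(2k)}+U^{-2}\ll v^{-9}\mathcal J(\tau)^{1/(2k)}.\]
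Thus $\mathcal H-\mathcal H_0\ll e^{-k}$.

If $|\tau|\leq U/2$, then \eqref{eq:far} and \eqref{eq:crude} give
\[|\mathcal I(\tau)|\leq|\lambda\mu|\,e^{B^2/2+Cv^{-1/3}},\qquad\mathcal J(\tau)\gg k^{-1/2}e^{kB^2-Ckv^{-1/3}}.\]
As $\int|\lambda\mu|^{2k}\,d\tau\ll\lambda/\sqrt k$, we get $\mathcal H_0\ll\lambda\exp(Ckv^{-1/3})$. The event $1<\Xi\leq\log v$ has probability at most $2e^{-ck}$, so it contributes $O(\lambda e^{-ck})$.
\end{proof}

On $\mathcal G$ we can evaluate all three integrals. Define
\[\Delta=\Xi+\eps,\qquad g=\kappa_3-\frac2\lambda,\qquad\Theta_0=\frac{\kappa_4}4-\frac{5\kappa_3^2}{12}+\frac{\kappa_3}\lambda-\frac2{\lambda^2}.\]

\begin{lemma}\label{lem:expand}
On the event $\mathcal G$,
\[\mathcal H_0=\lambda\exp\Big(k\big(\Theta_0-A^2+gA-\mre\eta_2\big)+O(k\eps\Delta^3)\Big).\]
\end{lemma}

\begin{proof}
Let $|\tau|\leq U/2$. We have $\eps\leq\Delta\leq2$ and $|\eta_j|\leq\Delta\eps^{j-1}$ for $j\leq4$.

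\textbf{I.} We begin with $\mathcal I(\tau)$. Write $s=-ix$, so that $\lambda+i(x+\tau)=(1-\mu s)/\mu$. For $|x|\leq x_1$, Taylor's theorem gives
\[\frac{e^{Y(x)}}{1-\mu s}=\exp\Big(-\frac{x^2}2+\eta_1s+P_1+P_2+P_3+O\big(\eps^3\Delta(1+|x|)^6\big)\Big),\]
where
\begin{gather*}
P_1=\mu s+\frac{\kappa_3}6s^3,\qquad P_2=\frac{\eta_2+\mu^2}2s^2+\frac{\kappa_4}{24}s^4,\\
P_3=\Big(\frac{\eta_3}6+\frac{\mu^3}3\Big)s^3+\frac{\kappa_5}{120}s^5.
\end{gather*}
The coefficients of $P_1$, $P_2$ and $P_3$ are $O(\eps)$, $O(\eps\Delta)$ and $O(\eps^2\Delta)$, respectively. Since $\eps x_1^6\leq1$, the exponential equals
\[e^{-x^2/2+\eta_1s}\Big(1+P_1+P_2+\tfrac12P_1^2+P_4+O\big(\eps^2\Delta^2(1+|x|)^{24}\big)\Big).\]
Here $P_4=P_3+P_1P_2+P_1^3/6$ is an odd polynomial with coefficients $O(\eps^2\Delta)$. By \eqref{eq:far} and the Gaussian decay, we may integrate this expression over the whole line, at the cost of an error $O(\eps^4|\lambda\mu|)$ in $\mathcal I(\tau)$. Put
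\[\langle f\rangle=\frac{e^{\eta_1^2/2}}{\sqrt{2\pi}}\int_{\mathbb R}f(s)e^{-x^2/2+\eta_1s}\,dx.\]
Then $\langle s^j\rangle=e^{\eta_1^2/2}(d/d\eta_1)^je^{-\eta_1^2/2}$. In particular, $\langle s\rangle=-\eta_1$, $\langle s^3\rangle=3\eta_1-\eta_1^3$, and $\langle s^j\rangle\ll\Delta$ for odd $j$. For $j=2,4,6$, the value of $\langle s^j\rangle$ is $-1,3,-15$ up to $O(\Delta^2)$. Thus $\langle P_4\rangle\ll\eps\Delta^3$, and
\begin{align*}
\langle P_1\rangle&=\Big(\frac{\kappa_3}2-\mu\Big)\eta_1+O(\eps\Delta^3),\\
\langle P_2+\tfrac12P_1^2\rangle&=-\frac{\eta_2}2-\mu^2+\frac{\kappa_4}8+\frac{\mu\kappa_3}2-\frac{5\kappa_3^2}{24}+O(\eps\Delta^3).
\end{align*}
Both are $O(\eps\Delta)$. Taking the logarithm therefore gives
\begin{multline}\label{eq:I}
2\log\Big|\frac{\mathcal I(\tau)}{\lambda\mu}\Big|=B^2-A^2+\frac{\kappa_4}4-\frac{5\kappa_3^2}{12}\\
+\mre\big((\kappa_3-2\mu)\eta_1-\eta_2+\kappa_3\mu-2\mu^2\big)+O(\eps\Delta^3).
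\end{multline}

\textbf{II.} For $x=B+y$ with $|x|\leq x_1$, we have
\[2\mre Y(x)=2Bx-x^2+O(\eps\Delta x^2+\eps|x|^3)=B^2-y^2+O(\eps\Delta^3+\eps|y|^3).\]
Here $\eps|y|$ is small, so the term $O(\eps|y|^3)$ changes the integral of $e^{-ky^2}$ by
\[\ll k\eps\int_{\mathbb R}|y|^3e^{-ky^2/2}\,dy\ll\frac\eps k\leq\frac{\eps^2}{\sqrt k}.\]
With \eqref{eq:far}, we conclude that
\begin{equation}\label{eq:J}
\mathcal J(\tau)=\sqrt{\pi/k}\,\exp\big(kB^2+O(k\eps\Delta^3)\big).
\end{equation}

\textbf{III.} Substitute $\tau=\lambda\tan\vartheta$, so that $\lambda\mu=e^{-i\vartheta}\cos\vartheta$. Then
\[\mre(\mu\eta_1)=\frac A\lambda+\frac{B\sin2\vartheta}{2\lambda}+O(\eps\Delta\sin^2\vartheta),\]
and $\mre\mu^j=\lambda^{-j}(1+O(\sin^2\vartheta))$ for $j=1,2$. By \eqref{eq:I} and \eqref{eq:J}, the integral $\mathcal H_0$ equals the asserted expression multiplied by
\[\sqrt{\frac k\pi}\int_{-\vartheta_0}^{\vartheta_0}(\cos\vartheta)^{2k-2}\exp\Big(-\frac{kB}\lambda\sin2\vartheta+O(k\eps\Delta\sin^2\vartheta)\Big)\,d\vartheta,\]
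where $\vartheta_0=\arctan(U/(2\lambda))\geq\pi/4$. We have $\sin^2\vartheta\leq-2\log\cos\vartheta$. For upper and lower bounds we may therefore drop the error term, provided that we change the exponent $2k-2$ to some $k'=2k(1+O(\eps\Delta))$. Now
\[\int_{-\vartheta_0}^{\vartheta_0}(\cos\vartheta)^{k'}\,d\vartheta=\sqrt{\pi/k}\,\big(1+O(\eps\Delta)\big).\]
Under the probability density proportional to $(\cos\vartheta)^{k'}$, the variable $\sin2\vartheta$ is symmetric and $O(1/k)$-subgaussian. The extra factor is thus $\exp(O(\eps\Delta+k\eps^2\Delta^2))$. This is acceptable, because $k\Delta^2\geq1$ and $\eps\leq\Delta$.
\end{proof}

It remains to take the expectation. The linear part of the exponent in Lemma~\ref{lem:expand} may have large variance, so we absorb it in a second change of measure.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Set
\[g_1=\frac{g+V_{12}}{1+V_{11}},\qquad A_0=\frac{g-g_1}2,\qquad W=k(g_1A-\mre\eta_2).\]
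Then $g_1,A_0\ll\eps$. Direct computation gives $\Cov_\sigma(A,W)=A_0$ and
\begin{gather}
k(-A^2+gA-\mre\eta_2)=-k(A-A_0)^2+kA_0^2+W,\label{eq:square}\\
k\Theta_0+kA_0^2+\tfrac12\Var_\sigma W=k\Theta_0+\frac k4\Big(V_{22}+g^2-\frac{(g+V_{12})^2}{1+V_{11}}\Big)=k\Theta.\label{eq:Theta}
\end{gather}

Write $A=\sum_pA_p$ and $W=\sum_pW_p$, where $A_p$ and $W_p$ are centred functions of $\theta_p$. The $p$th term of $R_j$ differs from its value at $\theta_p=0$ by $O(r_p(\log p)^j\theta_p^2)$. Hence
\[|W_p|\ll\beta_p\chi_p,\qquad|A_p|\ll\beta_p\chi_p/(k\eps),\]
where
\[\chi_p=1+(1+kr_p)\theta_p^2,\qquad\beta_p=\eps^2\Big(\frac{\log p}\ell+\frac{(\log p)^2}{\ell^2}\Big)\min(1,kr_p).\]
By Lemma~\ref{lem:oneprime}(b), $\E_\sigma e^{c\chi_p}\ll1$. We have $\log p\leq4\ell$ for $p\leq k^4$ and $kr_p\leq p^{-1/4}$ for $p>k^4$, so $\beta_p\ll\eps^2$. Since $\min(1,kr_p)^2\leq kw_p$, Lemma~\ref{lem:saddle}(a) gives
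\[\sum_p\beta_p^2\ll k\eps^2,\qquad\sum_p\beta_p^3\ll k\eps^4.\]
Expanding $e^{W_p}$ for each prime, we find that
\begin{equation}\label{eq:mgf}
\log\E_\sigma e^W=\tfrac12\Var_\sigma W+O(k\eps^4),\qquad\log\E_\sigma e^{2W}\ll k\eps^2.
\end{equation}

Let $\PP^*$ be the product measure with density $e^W/\E_\sigma e^W$ with respect to $\PP_\sigma$. The same expansions give
\[\E^*A_p=\E_\sigma[A_pW_p]+O\Big(\frac{\beta_p^3}{k\eps}\Big),\qquad\Var^*A_p=\Var_\sigma A_p+O\Big(\frac{\beta_p^3}{(k\eps)^2}\Big),\]
and $\E^*|A_p|^3\ll\beta_p^3/(k\eps)^3$. Summing over $p$, we obtain
\begin{gather*}
\E^*A=A_0+O(\eps^3),\qquad2k\Var^*A=V_{11}+O(\eps^2),\\
k^{3/2}\sum_p\E^*|A_p-\E^*A_p|^3\ll\eps^2.
\end{gather*}
We apply Lindeberg's replacement argument. Since $e^{-x^2}$ has a bounded third derivative, we may replace the variables $\sqrt k(A_p-\E^*A_p)$ one at a time by Gaussians of the same variance, with a total error bounded by a constant times the last sum. Thus
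\begin{equation}\label{eq:clt}
\E^*e^{-k(A-\E^*A)^2}=(1+V_{11})^{-1/2}+O(\eps^2).
\end{equation}

On $\mathcal G$ we have $k(A-A_0)^2=k(A-\E^*A)^2+O(k\eps^3\Delta)$. Lemma~\ref{lem:expand} and \eqref{eq:square}--\eqref{eq:mgf} now give
\begin{equation}\label{eq:almost}
\E_\sigma[\mathbf 1_{\mathcal G}\mathcal H_0]=\lambda e^{k\Theta+O(k\eps^4)}\,\E^*\big[\mathbf 1_{\mathcal G}\,e^{-k(A-\E^*A)^2+O(k\eps\Xi^3)}\big].
\end{equation}
By \eqref{eq:mgf} and the Cauchy--Schwarz inequality, $\PP^*(E)\leq\PP_\sigma(E)^{1/2}e^{Ck\eps^2}$ for every event $E$. So Lemma~\ref{lem:tails} gives $\PP^*(\mathcal G^c)\ll e^{-ck}$, and $\PP^*(\Xi>t)\ll e^{-ckt^2}$ for $t\geq C_1\eps$ with a suitable constant $C_1$. The error term inside the expectation in \eqref{eq:almost} has modulus at most
\[O(k\eps^4)+\mathcal E,\qquad\mathcal E=Ck\eps\max(\Xi^3-C_1^3\eps^3,0).\]
As $\eps$ is small,
\[\E^*\big[\mathbf 1_{\mathcal G}\,|e^{\pm\mathcal E}-1|\big]\ll k\eps\int_{C_1\eps}^1t^2e^{Ck\eps t^3-ckt^2}\,dt\ll\frac\eps{\sqrt k}\leq\eps^2.\]
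By \eqref{eq:clt} and $V_{11}\ll1$, the expectation on the right of \eqref{eq:almost} is therefore $(1+V_{11})^{-1/2}e^{O(k\eps^4)}$.

Lemmas~\ref{lem:saddle} and~\ref{lem:tails} give the stated bounds for $\lambda$ and $V_{11}$, as well as $\Theta\ll\eps^2$. In particular, the error in Lemma~\ref{lem:discard} is negligible, and \eqref{eq:identity} becomes
\[\E|S_T|^{2k}=\frac{N^{2k\sigma}Z(\sigma)}{(2\pi\lambda^2)^k}\,\frac{\lambda\,e^{k\Theta}}{\sqrt{1+V_{11}}}\,e^{O(k/v^2)}.\]
It follows that $\|S_T\|_{2k}\asymp N^\sigma Z(\sigma)^{1/(2k)}/\lambda$. Since $\lambda\ll v^{7/2}$, Lemma~\ref{lem:trunc} gives $\|S\|_{2k}=\|S_T\|_{2k}(1+O(v^{-2}))$. Raising this to the power $2k$ proves the theorem.
\end{proof}

\section{Proof of Corollaries~\ref{cor:transition} and~\ref{cor:small}}\label{sec:cor}
In both proofs we split the primes at $k^2$, as in \cite[Sec.~2]{BH}.

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
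Theorem~\ref{thm:main} gives
\[\log\M_k(N)=\min_{s>0}\big(2ksL+\log Z(s)\big)+O(k\log k).\]
For $p\leq k^2$, the Euler factor of $Z(s)$ lies between $1$ and $(1-p^{-1/2})^{-2k}$. For $p>k^2$, its logarithm is $k^2p^{-1-2s}+O(k^4/p^2)$ by \eqref{eq:local}. By Mertens' theorem and partial summation, uniformly for $s>0$,
\[\log Z(s)=k^2\int_{4s\log k}^\infty e^{-x}\,\frac{dx}x+O\Big(\frac{k^2}{\log k}\Big).\]
With $y=4s\log k$ we have $2ksL=k^2y/(be^b)$. The function $y/(be^b)+\int_y^\infty e^{-x}\,dx/x$ has its minimum at $y=b$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Here $v=k$ and $\sigma\asymp k/L$. Put $\varpi=k\log k/L$, so that $\varpi\leq\log k/k$. Lemma~\ref{lem:oneprime}(a) and (c) give
\begin{equation}\label{eq:phij}
\phi_j=k\sum_{p>k^2}\frac{(\log p)^j}{p^{1+2\sigma}}+O\big(k(\log k)^{j-1}\big).
\end{equation}
The $p$th term of $R_j$ is $r_p(\log p)^j(\cos\theta_p+O(r_p))$. For $p>k^2$, Lemma~\ref{lem:oneprime}(a) gives $\Var_\sigma\cos\theta_p=\frac12+O(k^2/p)$. Estimating the smaller primes trivially, we get
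\[2\Cov_\sigma(R_i,R_j)=\sum_{p>k^2}\frac{(\log p)^{i+j}}{p^{1+2\sigma}}+O\big((\log k)^{i+j}\big).\]
Furthermore,
\[\sum_{p>k^2}\frac{(\log p)^j}{p^{1+2\sigma}}=\frac{(j-1)!}{(2\sigma)^j}+O\big((\log k)^j\big)=\frac{(j-1)!}{(2\sigma)^j}\big(1+O(\varpi^j)\big).\]
Hence $2\sigma L/k=1+O(\varpi)$, and up to factors $1+O(\varpi^2)$ we have
\[\lambda^2=\frac k4,\qquad V_{11}=1,\qquad\kappa_3=V_{12}=\frac2{\sqrt k},\qquad\kappa_4=V_{22}=\frac6k.\]
So $k\Theta=-5/3+O(\varpi^2)$, and
\begin{equation}\label{eq:factors}
\frac1{(2\pi\lambda^2)^k}\,\frac{\lambda\,e^{k\Theta}}{\sqrt{1+V_{11}}}=\frac{\sqrt k}{2\sqrt2\,e^{5/3}}\Big(\frac2{\pi k}\Big)^ke^{O(k\varpi^2)}.
\end{equation}

The proof of \eqref{eq:phij} works with any $s>0$ in place of $\sigma$. With $j=1$ and $0<s\leq\sigma\ll1/k$, it gives
\[-\frac{Z'(s)}{Z(s)}=2k^2\sum_{p>k^2}\frac{\log p}{p^{1+2s}}+O(k^2)=\frac{k^2}s-4k^2\log k+O(k^2).\]
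Since $(2s)^{k^2}Z(s)\to a(k)$ as $s\to0$, integration yields
\[Z(\sigma)=a(k)(2\sigma)^{-k^2}\exp\big(4\sigma k^2\log k+O(\sigma k^2)\big).\]
Inserting $2\sigma L/k=1+O(\varpi)$, and using $y-\log y=1+O((y-1)^2)$ near $y=1$, we obtain
\[N^{2k\sigma}Z(\sigma)=a(k)\Big(\frac{eL}k\Big)^{k^2}\exp\big(2k^2\varpi+O(k^2\varpi^2+k^3/L)\big).\]
As $k^2\varpi^2\ll k^3/L$, the formula follows from Theorem~\ref{thm:main} and \eqref{eq:factors}. Letting $N\to\infty$ and comparing with \eqref{eq:CG} gives the estimate for $\gamma(k)$. The last assertion is then immediate.
\end{proof}

\section{Proof of Theorem~\ref{thm:norm}}\label{sec:norm}
The first formula follows from Theorem~\ref{thm:main} by taking the $2k$th root. For the second, we show that only the $k$-smooth integers matter. The use of smooth numbers for very high moments goes back to Granville and Soundararajan \cite{GS}, and our lower bound refines the argument in \cite[Sec.~5]{BH}.

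We may assume that $N$ is large. The case $k>N$ follows from the case $k=N$, since the norm increases with $k$ and $|S|\leq2\sqrt N$. So we assume that $L^{3/4}\leq\log k\leq L$, where $L=\log N$.

Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$. Let $\Psi(x,y)$ count the $n\leq x$ with $P(n)\leq y$. We need three known results. First, Hildebrand \cite{Hi} proved that
\begin{equation}\label{eq:hild}
\Psi(x,y)=x\rho(t)\bigg(1+O\Big(\frac{\log(t+1)}{\log y}\Big)\bigg),\qquad t=\frac{\log x}{\log y},
\end{equation}
uniformly for large $x$ and $\exp((\log\log x)^2)\leq y\leq x$. Second, $-\rho'(t)/\rho(t)\sim\log t$ as $t\to\infty$; see \cite[Ch.~III.5]{Te}. Third, Weissler's inequality \cite{We}, in the form given by Bayart \cite{Ba}, states that
\begin{equation}\label{eq:weissler}
\Big\|\sum_na_nz(n)\Big\|_{2k}^2\leq\sum_nk^{\Omega(n)}|a_n|^2
\end{equation}
for finite sums and real $k\geq1$. Here $\Omega(n)$ counts the prime factors of $n$ with multiplicity. Put
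\[\Phi(x)=\sum_{\substack{n\leq x\\P(n)\leq k}}\frac1{\sqrt n},\qquad\beta=\frac{0.26\log L}{\log k}.\]

\begin{lemma}\label{lem:smooth}
We have $\Phi(x)\ll\rho(u)\sqrt x\,(N/x)^\beta$ for $1\leq x\leq N$, and
\[\Phi(N)=2\rho(u)\sqrt N\,\big(1+O(L^{-1/2})\big).\]
\end{lemma}

\begin{proof}
Since $L$ is large, $-\rho'(t)/\rho(t)\leq0.26\log L$ for $1<t\leq L^{1/4}$. Therefore
\[\rho(u)\leq\rho(\log x/\log k)\leq\rho(u)(N/x)^\beta,\qquad1\leq x\leq N.\]
We use \eqref{eq:hild} for $x\geq k$, and $\Psi(x,k)=\lfloor x\rfloor$ for $x<k$. This gives $\Psi(x,k)\ll x\rho(u)(N/x)^\beta$ for $1\leq x\leq N$, and $\Psi(x,k)=x\rho(u)(1+O(L^{-1/2}))$ for $N/L^2\leq x\leq N$. As $\beta$ is small, both claims follow from
\[\Phi(x)=\frac{\Psi(x,k)}{\sqrt x}+\frac12\int_1^x\frac{\Psi(t,k)}{t^{3/2}}\,dt.\qedhere\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:norm}]
Let $S^\flat$ be the part of $S$ with $P(n)\leq k$. Then $S-S^\flat=\sum_ma_mz(m)$, where $m$ runs over the integers in $(1,N]$ whose prime factors all exceed $k$. The coefficients depend only on the $z(p)$ with $p\leq k$, and $|a_m|\leq\Phi(N/m)/\sqrt m$. We condition on these variables and apply \eqref{eq:weissler} and Lemma~\ref{lem:smooth}. This gives
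\[\frac{\|S-S^\flat\|_{2k}^2}{\rho(u)^2N}\ll\prod_{p>k}\Big(1-\frac k{p^{2-2\beta}}\Big)^{-1}-1\ll\frac{k^{2\beta}}{\log k}\leq L^{-0.23}.\]

Clearly $\|S^\flat\|_{2k}\leq\Phi(N)$. For the lower bound, consider the event that $|\arg z(p)|\leq L^{-2}$ for all $p\leq k$. It has probability $(\pi L^2)^{-\pi(k)}$, and on it every term of $S^\flat$ has argument at most $2/L$ in modulus. Hence
\[\|S^\flat\|_{2k}\geq(\pi L^2)^{-\pi(k)/(2k)}\cos(2/L)\,\Phi(N)=\Phi(N)\bigg(1+O\Big(\frac{\log L}{\log k}\Big)\bigg).\]
The theorem follows from Lemma~\ref{lem:smooth} and the triangle inequality.
\end{proof}

\end{document}
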